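\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\def\Rnum{\mathbb{R}}
\def\Cnum{\mathbb{C}}
\def\d{\mathrm{d}}
\def\HH{\mathcal{H}}
\def\eps{\varepsilon}
\def\thmtitle#1{\textup{(\textbf{#1})}}

\begin{document}

\title{Unconditional blow-up for the integrable\\ $U(1)$-invariant peakon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the integrable family of $U(1)$-invariant peakon equations that contains the Hirota-type and NLS-type equations, we prove that every nonzero strong solution with momentum in $L^1$ blows up in finite time, and we bound its lifespan. For the real reduction, the modified Camassa-Holm (FORQ) equation, we also remove the $L^1$ hypothesis: its only global solution with $u\in H^s(\Rnum)$, $s>5/2$, is zero.

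\medskip\noindent
\textit{Keywords}: $U(1)$-invariant, peakon, modified Camassa-Holm, Riccati equation, virial identity, blow-up.
\end{abstract}

\maketitle

\section{Introduction}

For the Camassa-Holm (CH) equation
\[
m_t+um_x+2u_xm=0,\quad m=u-u_{xx},
\]
it is known exactly which strong solutions on the line blow up. McKean \cite{McK} showed that breakdown occurs if and only if a positive value of the initial momentum $m_0$ lies to the left of a negative one. Luo, Ye and Yin \cite{LuoYeYin} recently proved this without assuming that $m_0$ is integrable. In particular, the CH equation has many global solutions.

Less is known about its cubic counterpart, the modified CH or Fokas-Olver-Rosenau-Qiao (FORQ) equation
\begin{equation}\label{FORQ}
m_t+((u^2-u_x^2)m)_x=0,\quad m=u-u_{xx}.
\end{equation}
It is locally well-posed for $u_0\in H^s$ with $s>\frac52$ \cite{FuGuiLiuQu,GuiLiuOlvQu}, and ill-posed for $s=\frac52$ \cite{Geb}. Blow-up has been proved for several classes of data \cite{FuGuiLiuQu,GuiLiuOlvQu,LiuOlvQuZha,CheLiuQuZha,GaoLiu}, typically by requiring the slope at some point to be steep in comparison with conserved norms. Global solutions have been constructed in the presence of a nonzero background or of linear dispersion \cite{YanFanLiu1,YanFanLiu2}. To our knowledge, it was not known whether \eqref{FORQ} has a nonzero global solution in $H^s$.

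Equation \eqref{FORQ} is the real reduction of the first of two integrable $U(1)$-invariant equations \cite{AncMob}, called Hirota-type and NLS-type:
\begin{gather}
m_t+((|u|^2-|u_x|^2)m)_x+(\bar uu_x-u\bar u_x)m=0,\label{HP}\\
i\,m_t+((\bar uu_x-u\bar u_x)m)_x+(|u|^2-|u_x|^2)m=0.\label{NLSP}
\end{gather}
These are the members $\theta=0$ and $\theta=\frac\pi2$ of the integrable family of Anco, Chang and Szmigielski \cite{AncChaSzm},
\begin{equation}\label{family}
m_t+(\Re(e^{i\theta}Q)m)_x-i\,\Im(e^{i\theta}Q)m=0,\quad Q=(u-u_x)(\bar u+\bar u_x),\quad m=u-u_{xx}.
\end{equation}

The work closest to ours is that of Anco, He and Qiao \cite{AncHeQia}. They established local well-posedness in Besov spaces, and proved blow-up for $m_0\in H^s\cap L^1$, $s>\frac12$, when the velocity field $J$ that transports $m$ satisfies
\begin{equation}\label{old}
J_x(0,x_0)\le-\big(14\|m_0\|_{L^1}^3|m_0(x_0)|\big)^{1/2}<0
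\end{equation}
at some point $x_0$. Since $|J_x|\le\|m\|_{L^1}|m|$, this forces $\|m_0\|_{L^\infty}\ge14\|m_0\|_{L^1}$, so it applies only to concentrated data.

A point of convention needs care. The formula displayed for the family in \cite[(1.7)]{AncHeQia} has $\bar Q$ in place of $Q$:
\begin{equation}\label{conj}
m_t+(\Re(e^{i\theta}\bar Q)m)_x-i\,\Im(e^{i\theta}\bar Q)m=0.
\end{equation}
It is \eqref{family} that has the Lax pair of \cite{AncChaSzm} and reduces to \eqref{HP} and \eqref{NLSP}, so we take \eqref{family} to be the intended equation. The two versions differ for complex data, and we treat \eqref{conj} separately.

We will show that no condition like \eqref{old} is needed. For every $\theta$, every nonzero solution of \eqref{family} with $m_0\in L^1$ blows up. For the FORQ equation, every nonzero $H^s$ solution blows up, whether or not $m_0\in L^1$. For \eqref{conj}, we prove that generic data blow up.

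The proof does not follow the slope along one characteristic. It uses a Riccati equation whose solution stays in the unit disc as long as the characteristics remain ordered. From this solution we build a bounded functional whose time derivative stays close to a nonzero constant.

Several ingredients come from earlier work. The Riccati equation is the projective form of the spectral problem in \cite{AncMob,AncChaSzm}, at imaginary spectral parameter. The use of such equations to generate conservation laws is classical (see \cite{FisSch} for the CH equation), and one-parameter local conservation laws have been used for a priori estimates by Killip and Vi\c{s}an \cite{KilVis}. Our Lemma~\ref{lem:limit} is akin to the recovery of the length of a path from its hyperbolic development, due to Hambly and Lyons \cite{HamLyo}. The complex variable combining position and phase appears for peakons in \cite{AncChaSzm}, and the Lagrangian form of \eqref{FORQ} is studied in \cite{GaoLiu}. The exponential time dependence of the norming constant in Section~\ref{sec:FORQ} is standard in inverse scattering.

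The results are stated in Section~\ref{sec:main}. Section~\ref{sec:cons} derives the conservation laws, and Section~\ref{sec:blowup} proves blow-up for integrable momentum. The FORQ equation is treated in Section~\ref{sec:FORQ} and equation \eqref{conj} in Section~\ref{sec:conj}. Section~\ref{sec:conclude} lists what remains open.

\section{Main Results}\label{sec:main}

Fix $\theta\in\Rnum$ and write
\[
\sigma=e^{i\theta},\quad v^\pm=u\pm u_x,\quad Q=v^-\bar v^+,\quad J=\Re(\sigma Q),\quad I=\Im(\sigma Q).
\]
Equation \eqref{family} then reads $m_t+(Jm)_x=iIm$. We have $v^\pm=G^\pm m$, where $G^\pm=(1\mp\partial_x)^{-1}$, that is,
\[
G^-f(x)=\int_{-\infty}^xe^{y-x}f(y)\,\d y,\qquad G^+f(x)=\int_x^\infty e^{x-y}f(y)\,\d y.
\]
Consequently,
\begin{equation}\label{vx}
v^-_x=m-v^-,\qquad v^+_x=v^+-m,\qquad Q_x=m\bar v^+-\bar mv^-.
\end{equation}
Integrals without limits are over $\Rnum$.

A \emph{strong solution} on $[0,T)$ will mean a distributional solution $m\in C([0,T);C_b(\Rnum))$ whose initial value $m_0$ tends to zero at $\pm\infty$.

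We recall the local theory from \cite[Theorem 2.1 and Corollary 5.2]{AncHeQia}. Let $1\le p,r\le\infty$ and $s>\max(\frac12,\frac1p)$. Each $m_0\in B^s_{p,r}$ gives rise to a unique maximal solution on an interval $[0,T^*)$, continuous in time with values in $B^s_{p,r}$ (weakly so if $r=\infty$). If $T^*<\infty$, then $\limsup_{t\uparrow T^*}\|m(t)\|_{L^\infty}=\infty$. The proofs there apply equally to \eqref{family} and \eqref{conj}: after $\theta\to-\theta$, these equations differ only in the sign of the term $iIm$, which is estimated in norm. Such a solution is a strong solution if $p<\infty$ or $m_0\in L^1$.

For $\kappa>0$, let $w=w_\kappa(t,x)$ be the solution of the Riccati equation
\begin{equation}\label{riccati}
w_x=-w+\kappa(m-\bar mw^2),\qquad w\to0\ \text{ as }x\to-\infty.
\end{equation}
It exists and satisfies $|w|<1$, by Lemma~\ref{lem:disc}. When $m\in L^1$, we set
\[
M=\|m\|_{L^1},\qquad \HH=\int\bar mv^-\,\d x,\qquad \Lambda(\kappa)=\int\bar mw_\kappa\,\d x,\qquad \delta(\kappa)=M-\Re\Lambda(\kappa)\ge0.
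\]
By \eqref{vx}, $\Re\HH=\|v^-\|_{L^2}^2=\|u\|_{H^1}^2$. Hence $\HH\ne0$ unless $m=0$.

The conservation of $M$ and $\HH$ is known \cite{CheLiuQuZha,AncHeQia,AncChaSzm}. Our first result shows that $M$ is the limit of a family of conserved quantities.

\begin{theo}\label{thm:cons}
\thmtitle{Conservation laws}
For a strong solution of \eqref{family} with $m_0\in L^1$, the quantities $M$, $\HH$ and $\Lambda(\kappa)$ are independent of $t$. Moreover, $\delta(\kappa)\to0$ as $\kappa\to\infty$.
\end{theo}

The main result follows.

\begin{theo}\label{thm:blowup}
\thmtitle{Blow-up for integrable momentum}
Let $\theta$ be arbitrary, and let $m$ be a strong solution of \eqref{family} on $[0,T)$ with $0\ne m_0\in L^1$. Choose $\kappa$ so large that
\begin{equation}\label{kappa}
\frac1\kappa+\delta(\kappa)+\delta(2\kappa)\le\frac{|\HH|}{4M}.
\end{equation}
Then
\begin{equation}\label{lifespan}
T\le\frac{24\,\kappa^2M^2}{|\HH|}.
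\end{equation}
In particular, every nonzero $m_0\in B^s_{p,r}\cap L^1$ with $s>\max(\frac12,\frac1p)$ has $T^*<\infty$, and
\[
\limsup_{t\uparrow T^*}\|m(t)\|_{L^\infty}=\infty,\qquad \liminf_{t\uparrow T^*}\ \inf_{x\in\Rnum}J_x(t,x)=-\infty.
\]
\end{theo}

Condition \eqref{kappa} holds for all large $\kappa$ by Theorem~\ref{thm:cons}, and it involves only the initial data. Some decay hypothesis is necessary, since $m=Ae^{iA^2t\sin\theta}$ is a global solution for every real constant $A$. For the FORQ equation, the decay built into $H^s$ is enough.

\begin{theo}\label{thm:FORQ}
\thmtitle{Blow-up for the FORQ equation}
For every nonzero real $m_0\in H^s(\Rnum)$ with $s>\frac12$, the solution of \eqref{FORQ} blows up in finite time.
\end{theo}

The symmetry $m(t,x)\mapsto\bar m(-t,-x)$ shows that these solutions also blow up backward in time. For real data and $\theta=0$, equation \eqref{conj} is again the FORQ equation. For complex data we have the following result.

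\begin{theo}\label{thm:conj}
\thmtitle{Generic blow-up for the conjugate equation}
Let $m_0\in H^s\cap L^1$ with $s\ge1$. If $m_0$ has no zeros and $\Re(e^{-i\theta}\HH)\ne0$ at $t=0$, then the solution of \eqref{conj} blows up in finite time. These data form a dense $G_\delta$ subset of the complex space $H^s\cap L^1$. For $\theta=0$ the second condition is automatic.
\end{theo}

\section{Conservation laws}\label{sec:cons}

\subsection{Lagrangian variables}
Let $m$ be a strong solution of \eqref{family}. By \eqref{vx}, $Q$ and $Q_x$ are continuous, and bounded on compact time intervals. Hence the problem $h_t=J(t,h)$, $h(0,\xi)=\xi$ defines increasing $C^1$ diffeomorphisms $h(t,\cdot)$ of $\Rnum$, with $h_\xi=\exp\int_0^tJ_x(\tau,h)\,\d\tau$. We write $f\circ h$ for $f(t,h(t,\xi))$, and $D$ for the derivative along these characteristics. Put
\[
Y=\int_0^tI\circ h\,\d\tau,\qquad Z=h+iY,\qquad a=e^{-iY}v^-\circ h,\qquad b=e^{iY}\bar v^+\circ h.
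\]
Solving the linear equation $m_t+(Jm)_x=iIm$ by characteristics gives
\begin{equation}\label{mh}
(m\circ h)\,h_\xi=e^{iY}m_0.
\end{equation}
In particular, $m(t,\cdot)$ tends to zero at $\pm\infty$, and $|m|\,\d x$ is transported by the flow. From \eqref{vx} and \eqref{mh} we obtain
\begin{equation}\label{ab}
a_\xi=m_0-Z_\xi a,\qquad b_\xi=Z_\xi b-\bar m_0,\qquad (ab)_\xi=m_0b-\bar m_0a,
\end{equation}
while the definition of $Z$ gives
\begin{equation}\label{Zt}
Z_t=\sigma ab.
\end{equation}
If $m_0\in L^1$, then
\begin{equation}\label{Hlag}
\HH=\iint_{\xi<\eta}m_0(\xi)\bar m_0(\eta)e^{Z(t,\xi)-Z(t,\eta)}\,\d\xi\,\d\eta=\int\bar m_0a\,\d\xi=\int m_0b\,\d\xi,
\end{equation}
and therefore
\begin{equation}\label{Hdot}
\frac{\d\HH}{\d t}=\int Z_t\,(ab)_\xi\,\d\xi.
\end{equation}

\subsection{The Riccati equation}
In the next two lemmas time is fixed, so that $m$ is a continuous function of $x$ tending to zero at $\pm\infty$.

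\begin{lemm}\label{lem:disc}
For each $\kappa>0$, problem \eqref{riccati} has a unique solution on $\Rnum$. It satisfies $|w|<1$ and $|w|\le2\kappa\,G^-|m|$.
\end{lemm}

\begin{proof}
Every solution of the differential equation obeys
\begin{equation}\label{disc}
(1-|w|^2)_x=2|w|^2-2\kappa\,\Re(\bar mw)\,(1-|w|^2).
\end{equation}
Hence $|w|<1$ propagates to the right. The solution with $w(-j)=0$ therefore exists on $[-j,\infty)$, and variation of constants gives $|w|\le2\kappa G^-|m|$ there. A subsequence converges locally uniformly, as $j\to\infty$, to a solution with the same bound. This solution tends to zero at $-\infty$, so $|w|<1$ by \eqref{disc}.

The difference $d$ of two solutions satisfies $d_x=-(1+\kappa\bar m(w_1+w_2))d$. The factor in parentheses tends to $1$ at $-\infty$, where $d$ is bounded. Thus $d=0$.
\end{proof}

\begin{lemm}\label{lem:limit}
If $m(x_0)\ne0$, then $w_\kappa(x_0)\to m(x_0)/|m(x_0)|$ as $\kappa\to\infty$.
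\end{lemm}

\begin{proof}
Set
\[
n=\frac{w}{\kappa(1-|w|^2)},\qquad \gamma=\frac{1+|w|^2}{1-|w|^2}=\sqrt{1+4\kappa^2|n|^2},
\]
so that $w=2\kappa n/(1+\gamma)$. Equations \eqref{riccati} and \eqref{disc} give
\begin{equation}\label{n}
n_x=\gamma\,(m-n).
\end{equation}
As $n(-\infty)=0$, it follows that $|n|\le\|m\|_{L^\infty}$. It suffices to prove that $n(x_0)\to m(x_0)$.

After a constant phase rotation, we may assume $c=m(x_0)>0$. Given $0<\eps<c/2$, choose $\ell>0$ with $|m-c|\le\eps$ on $[x_0-2\ell,x_0]$. Let $\nu=\Re n$. At points of this interval where $\nu\le c/4$, equation \eqref{n} gives $\nu_x\ge\frac c4\sqrt{1+4\kappa^2\nu^2}$, that is,
\[
\big(\operatorname{arsinh}(2\kappa\nu)\big)_x\ge\kappa c/2.
\]
But $\operatorname{arsinh}(2\kappa\nu)=O(\log\kappa)$. So for large $\kappa$ the function $\nu$ exceeds $c/4$ somewhere in $[x_0-2\ell,x_0-\ell]$, and it then stays at least $c/4$ up to $x_0$. Thus $\gamma\ge\kappa c/2$ on $[x_0-\ell,x_0]$. Integrating \eqref{n} over this interval, we find
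\[
|n(x_0)-c|\le\eps+2\|m\|_{L^\infty}e^{-\kappa c\ell/2}.
\]
Now let $\kappa\to\infty$ and then $\eps\to0$.
\end{proof}

We next find the time evolution of $w$. The function $W=e^{-iY}w\circ h$ satisfies
\begin{equation}\label{W}
W_\xi=-Z_\xi W+\kappa(m_0-\bar m_0W^2).
\end{equation}
Together with \eqref{ab}, this gives
\begin{equation}\label{bW}
(bW)_\xi=-\bar m_0W+\kappa b\,(m_0-\bar m_0W^2).
\end{equation}

\begin{prop}\label{prop:evol}
For a strong solution of \eqref{family},
\begin{equation}\label{Wt}
W_t=\frac{\sigma}{2\kappa}S,\qquad S=a-bW^2-\frac W\kappa.
\end{equation}
If $m_0\in L^1$ or $m_0\in L^2$, then $\Phi=\Phi_\kappa(t,x)=\kappa\int_{-\infty}^x\bar mw\,\d y$ satisfies
\begin{equation}\label{Phit}
(\Phi\circ h)_t=\frac\sigma2\Big(\frac{bW}\kappa-ab\Big).
\end{equation}
\end{prop}

\begin{proof}
Let $t\neq t'$ lie in a compact time interval. By \eqref{W}, the quotient $d=(W(t')-W(t))/(t'-t)$ is a bounded solution of
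\[
d_\xi+\big(Z_\xi(t')+\kappa\bar m_0(W(t)+W(t'))\big)d=-\frac{Z_\xi(t')-Z_\xi(t)}{t'-t}\,W(t).
\]
The coefficient of $d$ and the right side are bounded uniformly in $t,t',\xi$. Since $\Re Z_\xi=h_\xi$ is bounded away from zero and $m_0(-\infty)=0$, the real part of the coefficient has a positive lower bound on a fixed left half-line. Thus $d$ is given by variation of constants from $-\infty$. This shows first that $W$ is continuous in $t$. Dominated convergence then shows that $W_t$ exists and is the only solution, bounded near $-\infty$, of
\begin{equation}\label{linearized}
d_\xi+(Z_\xi+2\kappa\bar m_0W)d=-Z_{\xi t}W.
\end{equation}

From \eqref{ab} and \eqref{W} we compute
\[
S_\xi=-Z_\xi S+2\bar m_0W^2-2\kappa bW(m_0-\bar m_0W^2).
\]
Hence, by \eqref{Zt},
\[
S_\xi+(Z_\xi+2\kappa\bar m_0W)S=-2\kappa W(m_0b-\bar m_0a)=-2\kappa\bar\sigma Z_{\xi t}W.
\]
So $\sigma S/(2\kappa)$ is a bounded solution of \eqref{linearized}, which proves \eqref{Wt}.

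By \eqref{mh}, $\Phi\circ h=\kappa\int_{-\infty}^\xi\bar m_0W\,\d\xi'$. By \eqref{ab} and \eqref{bW},
\begin{equation}\label{flux}
\bar m_0S=\Big(\frac{bW}\kappa-ab\Big)_\xi.
\end{equation}
The functions $\bar m_0W$ and $\bar m_0S$ are bounded in $L^1$ on compact time intervals. For $m_0\in L^1$ this is clear. For $m_0\in L^2$ it holds because $|W|+|S|\le C(G^-|m|)\circ h$. Since $a$ and $b$ vanish at $\pm\infty$, integration of \eqref{Wt} and \eqref{flux} yields \eqref{Phit}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cons}}
The norm $M$ is conserved by \eqref{mh}. Equations \eqref{Zt} and \eqref{Hdot} give $\d\HH/\d t=\frac\sigma2\int((ab)^2)_\xi\,\d\xi=0$. Since $\Lambda=\int\bar m_0W\,\d\xi$, its conservation follows from \eqref{Wt} and \eqref{flux}. Finally, $\bar m_0w_\kappa(0,\cdot)\to|m_0|$ pointwise by Lemma~\ref{lem:limit}, and $|w_\kappa|<1$. Dominated convergence gives $\delta(\kappa)\to0$.\qed

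\section{Blow-up for integrable momentum}\label{sec:blowup}

In this section $0\ne m_0\in L^1$. Lemma~\ref{lem:limit} concerns a single time. The conservation of $\delta(\kappa)$ turns it into an estimate that is uniform in time.

\begin{lemm}\label{lem:key}
For all $\kappa>0$ and $0\le t<T$,
\[
\Big|\,\HH-\int|m_0|\,bW_\kappa\,\d\xi\,\Big|\le M\Big(\frac1{2\kappa}+\delta(\kappa)\Big).
\]
\end{lemm}

\begin{proof}
On the set where $m_0\ne0$, put $\omega=\bar m_0W/|m_0|$. Then $|\omega|<1$, $|m_0|W=m_0\omega$ and $\bar m_0W^2=m_0\omega^2$. By \eqref{Hlag},
\[
\HH-\int|m_0|\,bW\,\d\xi=\int m_0b\,(1-\omega)\,\d\xi
=\frac12\int m_0b\,(1-\omega^2)\,\d\xi+\frac12\int m_0b\,(1-\omega)^2\,\d\xi.
\]
Integrating \eqref{bW} shows that the first term on the right equals $\Lambda(\kappa)/(2\kappa)$, and $|\Lambda(\kappa)|\le M$. In the second term we use $|b|\le M$ and $|1-\omega|^2\le2(1-\Re\omega)$. Its modulus is then at most
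\[
M\int|m_0|(1-\Re\omega)\,\d\xi=M\delta(\kappa).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:blowup}}
Consider the functional
\[
V(t)=\int(\Phi_\kappa-\Phi_{2\kappa})\,|m|\,\d x=\int\big(\Phi_\kappa\circ h-\Phi_{2\kappa}\circ h\big)\,|m_0|\,\d\xi.
\]
Since $|w|<1$, we have $|\Phi_\kappa(t,x)|\le\kappa\int_{-\infty}^x|m|\,\d y$, and so
\begin{equation}\label{Vbound}
|V(t)|\le\tfrac32\kappa M^2.
\end{equation}
The term $ab$ in \eqref{Phit} does not depend on $\kappa$, and it cancels in the difference:
\[
V'(t)=\frac\sigma{4\kappa}\int|m_0|\,b\,(2W_\kappa-W_{2\kappa})\,\d\xi.
\]
Lemma~\ref{lem:key} and condition \eqref{kappa} now give
\[
|4\kappa\bar\sigma V'(t)-\HH|\le M\Big(\frac5{4\kappa}+2\delta(\kappa)+\delta(2\kappa)\Big)\le\frac{|\HH|}2.
\]
As $\HH$ is constant, integration in time yields $|V(t)-V(0)|\ge|\HH|\,t/(8\kappa)$. Comparison with \eqref{Vbound} proves \eqref{lifespan}.

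For Besov data we conclude that $T^*<\infty$, so $\|m(t)\|_{L^\infty}$ is unbounded as $t\uparrow T^*$. By \eqref{mh}, $|m\circ h|=|m_0|\exp(-\int_0^tJ_x\circ h\,\d\tau)$. Hence $J_x$ is not bounded below as $t\uparrow T^*$.\qed

\begin{rema}
Suppose that $m_0\ge0$ is supported in an interval of length $\ell$. At $t=0$ we have $0\le w<1$ by \eqref{n}, and \eqref{riccati} gives
\[
\delta(\kappa)\le\int m_0(1-w^2)\,\d x=\frac1\kappa\int w\,\d x\le\frac{\ell+1}\kappa.
\]
Thus, for every $\theta$, we obtain $T^*\le24(10+6\ell)^2\|m_0\|_{L^1}^4\|u_0\|_{H^1}^{-6}$.
\end{rema}

\section{Blow-up for the FORQ equation}\label{sec:FORQ}

When $m_0\notin L^1$ the functional $V$ is not available, and we argue differently. We will show that a global solution cannot carry energy away at a linear rate, whereas an eigenvalue of the spectral problem forces it to do so.

Throughout this section, $m\in C([0,\infty);H^s)$ is a nonzero real global solution of \eqref{FORQ}, with $s>\frac12$. Thus $\sigma=1$, $Y=0$ and $J=v^+v^-$. The functions $v^\pm$ are $C^1$ in $(t,x)$.

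\subsection{Uniform bounds}
Define
\[
N^\pm=G^\pm\big(m(v^\pm)^2\big)=\tfrac13(v^\pm)^3+\tfrac23G^\pm\big((v^\pm)^3\big),
\]
where the second form follows from \eqref{vx}. Applying $G^\pm$ to \eqref{FORQ} gives $Dv^\pm=\pm(Jv^\pm-G^\pm(Jm))$. Also, \eqref{vx} gives $(1\mp\partial_x)(Jv^\pm)=2Jm-m(v^\pm)^2$. Hence
\begin{equation}\label{Dv}
Dv^\pm=\pm\tfrac12(Jv^\pm-N^\pm).
\end{equation}
From \eqref{vx}, \eqref{Dv} and $N^\pm_x=\pm(N^\pm-m(v^\pm)^2)$, one finds
\[
\partial_t(v^\pm)^2+\partial_x\big(\tfrac12J(v^\pm)^2+uN^\pm\big)=0.
\]
So the energy density $\rho=u^2+u_x^2=\frac12((v^+)^2+(v^-)^2)$ satisfies
\begin{equation}\label{energy}
\rho_t+F_x=0,\qquad F=\tfrac12J\rho+\tfrac12u(N^++N^-).
\end{equation}
In particular, $E=\int\rho\,\d x=\|v^\pm\|_{L^2}^2>0$ is conserved, and $|u|^2\le E/2$.

\begin{lemm}\label{lem:K}
There is a constant $K$ such that $|v^\pm|\le K$ on $[0,\infty)\times\Rnum$.
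\end{lemm}

\begin{proof}
Adding and subtracting the equations \eqref{Dv}, we get
\begin{align*}
Du&=-\tfrac23u_x^3-\tfrac16\big(G^+((v^+)^3)-G^-((v^-)^3)\big),\\
Du_x&=\tfrac13u^3-uu_x^2-\tfrac16\big(G^+((v^+)^3)+G^-((v^-)^3)\big).
\end{align*}
Here $|G^\pm((v^\pm)^3)|\le E\|v^\pm\|_{L^\infty}$. Let $A$ be the maximum of $|u_x|$ on $[0,T]\times\Rnum$, and suppose that $A\ge\max(1,2\|u_{0,x}\|_{L^\infty})$. On the characteristic through a maximum point, there is a time interval during which $|u_x|$ goes from $A/2$ to $A$ and stays between these values. On this interval,
\[
|Du+\tfrac23u_x^3|\le CA,\qquad |Du_x|\le CA^2,
\]
where $C$ denotes constants depending only on $E$. If $A$ is large in terms of $E$, then $Du$ has a fixed sign and $|Du|\ge A^3/24$. As $u$ is bounded, the interval has length at most $CA^{-3}$. Therefore $A/2\le C/A$. This bounds $A$ independently of $T$.
\end{proof}

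\subsection{The spectral problem}
For $\kappa\in\Cnum$, consider
\begin{equation}\label{spectral}
\psi_x=\begin{pmatrix}-1&\kappa m\\ \kappa m&0\end{pmatrix}\psi.
\end{equation}

\begin{lemm}\label{lem:jost}
For each $t$, equation \eqref{spectral} has a unique solution with $\psi\to(0,1)^T$ as $x\to-\infty$. It is entire in $\kappa$, and it tends to a limit of the form $(0,\Delta)^T$ as $x\to+\infty$. Moreover:

\noindent\textup{(i)} There are constants $C_\kappa,\eta_\kappa>0$, depending only on $\kappa,K,E$, such that $|\psi|\le C_\kappa$ everywhere, and $|\psi(t,x)|\ge1/C_\kappa$ whenever $\int_{-\infty}^x\rho(t,y)\,\d y\le\eta_\kappa$.

\noindent\textup{(ii)} For $\kappa>0$, we have $\psi=e^{\Phi}(w,1)^T$ and $0\le\Phi\le\log C_\kappa$.

\noindent\textup{(iii)} For $\kappa\ne0$,
\[
D\psi=\mathsf V\psi,\qquad \mathsf V=\frac12\begin{pmatrix}-\kappa^{-2}-J&\kappa^{-1}v^-\\ \kappa^{-1}v^+&-J\end{pmatrix}.
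\]
\end{lemm}

\begin{proof}
Put $\zeta=\kappa v^-$ and $\psi=\begin{pmatrix}\cosh\zeta&\sinh\zeta\\ \sinh\zeta&\cosh\zeta\end{pmatrix}\varphi$. Since $\kappa m=\zeta_x+\zeta$, equation \eqref{spectral} becomes $\varphi_x=(\mathsf A+\mathsf B)\varphi$, where
\[
\mathsf A=\begin{pmatrix}-1&0\\ \zeta+\frac12\sinh2\zeta&0\end{pmatrix},\qquad
\mathsf B=\begin{pmatrix}-\sinh^2\zeta&\zeta-\frac12\sinh2\zeta\\ 0&\sinh^2\zeta\end{pmatrix}.
\]
By Lemma~\ref{lem:K}, $\zeta$ is bounded and $|\mathsf B|\le C\rho$. The propagator of $\mathsf A$ is
\[
\Pi(x,y)=\begin{pmatrix}e^{y-x}&0\\ \int_y^x(\zeta+\frac12\sinh2\zeta)(z)\,e^{y-z}\,\d z&1\end{pmatrix}.
\]
It is uniformly bounded for $x\ge y$, and it fixes $(0,1)^T$. The boundary value problem is therefore equivalent to the Volterra equation
\[
\varphi(x)=(0,1)^T+\int_{-\infty}^x\Pi(x,y)\mathsf B(y)\varphi(y)\,\d y.
\]
Iteration gives a unique bounded solution, entire in $\kappa$ and continuous in $(t,x)$, with $|\varphi(x)-(0,1)^T|\le C\int_{-\infty}^x\rho\,\d y$. This proves (i). As $x\to+\infty$, the matrix $\Pi(x,y)$ converges and its first row tends to zero, which gives the limit of $\psi$.

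For $\kappa>0$, the vector $e^\Phi(w,1)^T$ solves the same problem, by \eqref{riccati}. Integration of \eqref{disc} gives
\[
\Phi=\int_{-\infty}^x\frac{w^2}{1-w^2}\,\d y-\frac12\log(1-w^2)\ge0.
\]
This proves (ii). For $\kappa>0$, statement (iii) follows from (ii), \eqref{Wt} and \eqref{Phit}. After integration along a characteristic, both sides of (iii) are analytic in $\kappa\neq0$, so the identity extends to all such $\kappa$.
\end{proof}

\begin{lemm}\label{lem:eigen}
At $t=0$, the function $\Delta(\kappa)$ has a zero with $\Re\kappa^{-2}\ne0$.
\end{lemm}

\begin{proof}
Equation \eqref{spectral} is invariant under $(\psi_1,\kappa)\mapsto(-\psi_1,-\kappa)$. Hence $\Delta(\kappa)=f(\kappa^2)$, where $f$ is entire with real Taylor coefficients. For small $\kappa>0$ we have $w=\kappa v^--\kappa G^-(m_0w^2)=\kappa v^-+O(\kappa^3)$ in $L^2$. Thus
\[
\log\Delta=\kappa\int m_0w\,\d x=E\kappa^2+O(\kappa^4),
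\]
so that $f(0)=1$ and $f'(0)=E$. Next, \eqref{spectral} gives
\[
(|\psi|^2)_x\le-2|\psi_1|^2+4|\kappa m_0||\psi_1||\psi_2|\le2\min(|\kappa m_0|^2,|\kappa m_0|)\,|\psi|^2.
\]
Since $m_0\in L^2$, dominated convergence yields $\log|f(z)|\le o(|z|)$ as $|z|\to\infty$.

Suppose that $f$ has no zeros off the imaginary axis. Its zeros then come in pairs $\pm iy_j$, and Hadamard's theorem gives $f(z)=e^{Ez}\prod_j(1+z^2/y_j^2)$. So $f(z)\ge e^{Ez}$ for $z>0$, contradicting the growth bound.
\end{proof}

\begin{prop}\label{prop:moves}
There are constants $c_0,\eta,C_0>0$ with the following property. If $t,R\ge0$ and $\int_{|x|\ge R}\rho(t,x)\,\d x\le\eta$, then $R\ge c_0t-C_0$.
\end{prop}

\begin{proof}
Take $\kappa$ from Lemma~\ref{lem:eigen}, and let $\eta=\eta_\kappa$. The function $\tilde m(t,x)=m(-t,-x)$ solves \eqref{FORQ} for $t\le0$, with $v^+$ and $v^-$ interchanged. Let $\tilde\psi$ be the solution associated with $\tilde m$ by Lemma~\ref{lem:jost}, and set
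\[
\chi(t,x)=e^{-x}\big(\tilde\psi_2(-t,-x),\,-\tilde\psi_1(-t,-x)\big)^T.
\]
Substitution shows that $\chi$ solves \eqref{spectral} and that $D\chi=(\mathsf V+\frac12\kappa^{-2})\chi$.

The Wronskian $e^x(\chi_1\psi_2-\chi_2\psi_1)$ is independent of $x$. Letting $x\to+\infty$, we see that it equals $\Delta$, which vanishes at $t=0$. Hence $\psi=c\chi$ at $t=0$, with $c\ne0$. By uniqueness for the linear equation along each characteristic,
\[
\psi=c(t)\chi,\qquad c(t)=c\,e^{-t/(2\kappa^2)}.
\]
Under the hypothesis on $t$ and $R$, Lemma~\ref{lem:jost}(i) gives
\[
|\psi(t,-R)|\ge\frac1{C_\kappa},\quad |\chi(t,-R)|\le C_\kappa e^R,\quad |\psi(t,R)|\le C_\kappa,\quad |\chi(t,R)|\ge\frac{e^{-R}}{C_\kappa}.
\]
Thus $\big|\log|c(t)|\big|\le R+2\log C_\kappa$. The claim follows with $c_0=\frac12|\Re\kappa^{-2}|$.
\end{proof}

\subsection{Localization of the energy}
The next result conflicts with Proposition~\ref{prop:moves}. The idea is that the characteristics move slowly, that energy flows only near points where $|m|$ has appreciable mass, and that such points are sparse.

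\begin{prop}\label{prop:stays}
There is a constant $C_1$, depending only on $K$ and $E$, such that for every $0<\eps<1$ there are arbitrarily large times $t$ with
\[
\int_{|x|\ge3\sqrt\eps\,t}\rho(t,x)\,\d x\le C_1\sqrt\eps.
\]
\end{prop}

\begin{proof}
By \eqref{Phit}, $h_t=(\kappa^{-1}v^+w)\circ h-2(\Phi\circ h)_t$. Take $\kappa=2K/\eps$. Lemma~\ref{lem:jost}(ii) then gives
\[
|h(t',\xi)-h(t,\xi)|\le\tfrac12\eps|t'-t|+2\log C_\kappa.
\]
So we can fix $\tau>0$ such that, with $\ell=\eps\tau$,
\begin{equation}\label{slow}
|h(t',\xi)-h(t,\xi)|\le\ell\quad\text{for all }\xi,\text{ whenever }|t'-t|\le\tau.
\end{equation}
Choose $L>\ell$ with $Ke^{\ell-L}\le\eps$, and define
\[
\mu(t,x)=\int_{h(t,0)}^x|m(t,y)|\,\d y,\qquad g(t,x)=\inf_{y\ge x-L}\Big(y-\frac{2L}\eps\,\mu(t,y)\Big).
\]
The function $\mu$ is nondecreasing in $x$ and constant along characteristics. It is $O(1+|x|^{1/2})$ for each $t$, because $m(t)\in L^2$. Hence $g$ is finite, nondecreasing and $1$-Lipschitz in $x$, and
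\begin{equation}\label{g0}
g(0,x)=x+o(|x|)\quad\text{as }|x|\to\infty.
\end{equation}
For $|t'-t|\le\tau$, estimate \eqref{slow} gives $\mu(t',y)\le\mu(t,y+\ell)$. It follows that $g(t',x)\ge g(t,x+\ell)-\ell\ge g(t,x)-\ell$. By symmetry,
\begin{equation}\label{gt}
|g(t',x)-g(t,x)|\le\ell.
\end{equation}

If $\int_{x-L}^{x+L}|m(t,y)|\,\d y>\eps$, then the value $y=x+L$ in the infimum is strictly better than every $y$ near $x-L$. In that case $g(t,\cdot)$ is constant near $x$. So at a point where $g_x(t,x)\ne0$, this integral is at most $\eps$. By \eqref{slow}, the integral of $|m(t',\cdot)|$ over $[x-L+\ell,x+L-\ell]$ is then at most $\eps$ for $|t'-t|\le\tau$. Integrating \eqref{vx} from the endpoints of this interval to $x$, we get
\[
|v^\pm(t',x)|\le\eps+Ke^{\ell-L}\le2\eps.
\]
The flux in \eqref{energy} satisfies $|F|\le C(|v^+|+|v^-|)(\rho+G^+\rho+G^-\rho)$. Here and below, $C$ depends only on $K$ and $E$. Therefore
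\begin{equation}\label{gF}
\int|g_x(t,x)|\,|F(t',x)|\,\d x\le C\eps\qquad\text{for }|t'-t|\le\tau.
\end{equation}

For $R>0$ and integers $j\ge0$, put
\[
P_j=\int\min\big(1,|g(j\tau,x)|/R\big)\,\rho(j\tau,x)\,\d x.
\]
To pass from $P_j$ to $P_{j+1}$, first keep the weight fixed and use \eqref{energy} and \eqref{gF}. Then update the weight using \eqref{gt}. This gives
\[
P_{j+1}-P_j\le\frac{C\eps\tau}R+\frac{\ell E}R\le\frac{C\eps\tau}R.
\]
Now take $t=k\tau$ and $R=\sqrt\eps\,t$, so that $P_k\le P_0+C\sqrt\eps$. As $k\to\infty$, we have $P_0\to0$ by dominated convergence. For large $k$ and $|x|\ge3\sqrt\eps\,t$, relations \eqref{g0} and \eqref{gt} give $|g(t,x)|\ge\frac23|x|-\eps t\ge R$. So the weight in $P_k$ equals $1$ on this set, and the result follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:FORQ}}
Suppose that a nonzero solution is global. Choose $\eps$ so small that $C_1\sqrt\eps\le\eta$ and $3\sqrt\eps<c_0$. Propositions~\ref{prop:moves} and~\ref{prop:stays} give $3\sqrt\eps\,t\ge c_0t-C_0$ for arbitrarily large $t$, which is impossible. Hence $T^*<\infty$.\qed

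\section{Blow-up for the conjugate equation}\label{sec:conj}

For \eqref{conj}, we define $h,Y,Z,a,b$ as before, using $J+iI=\sigma\bar Q$. Formulas \eqref{mh}, \eqref{ab}, \eqref{Hlag} and \eqref{Hdot} are unchanged, while \eqref{Zt} becomes $Z_t=\sigma\overline{ab}$. Then
\[
\frac{\d}{\d t}\Re(\bar\sigma\HH)=\frac12\int(|ab|^2)_\xi\,\d\xi=0.
\]
Proposition~\ref{prop:evol} is no longer available, and a positivity argument takes its place.

\subsection{Proof of Theorem~\ref{thm:conj}}
Write $m_0=\varrho e^{i\phi}$, with $\varrho>0$ continuous and $\phi\in H^1_{\rm loc}$. Put
\[
\hat Z=Z+i\phi,\quad \hat a=e^{-i\phi}a,\quad \hat b=e^{i\phi}b,\quad \alpha=\Re(\bar\sigma\hat a),\quad \beta=\Re(\bar\sigma\hat b).
\]
By \eqref{ab}, we have $(\hat a+\hat b)_\xi=\hat Z_\xi(\hat b-\hat a)$ and $\overline{\hat Z_{\xi t}}=\bar\sigma\varrho\,(\hat b-\hat a)$. Hence
\begin{equation}\label{two}
\varrho\,(\beta-\alpha)=\partial_th_\xi,\qquad (\alpha+\beta)_\xi=\partial_t\frac{|\hat Z_\xi|^2}{2\varrho}.
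\end{equation}
In addition,
\begin{equation}\label{ends}
|\alpha|\le\int_{-\infty}^\xi\varrho,\qquad |\beta|\le\int_\xi^\infty\varrho,\qquad \int\varrho\alpha\,\d\xi=\int\varrho\beta\,\d\xi=\Re(\bar\sigma\HH).
\end{equation}

Suppose that the solution is global. Along some sequence $t_j\to\infty$, the averages of $\alpha$ and $\beta$ over $[0,t_j]$ converge weak-$*$ in $L^\infty$ to functions $\alpha_*$ and $\beta_*$. These again satisfy \eqref{ends}.

Since $h_\xi>0$, the first identity in \eqref{two} gives $\beta_*\ge\alpha_*$. The equality of the integrals in \eqref{ends} then forces $\alpha_*=\beta_*$. The function $|\hat Z_\xi|^2/\varrho$ is nonnegative, and it is locally integrable at $t=0$. So the second identity in \eqref{two} shows that $\alpha_*$ is nondecreasing. By \eqref{ends}, $\alpha_*$ tends to zero at both ends of the line. Thus $\alpha_*=0$ and $\Re(\bar\sigma\HH)=0$, contrary to the hypothesis.

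It remains to check genericity. The data without zeros in $[-j,j]$ form an open set. It is dense, because the image of a smooth curve has measure zero in $\Cnum$, so such zeros can be removed by subtracting a small multiple of a cutoff function. Also, by Plancherel's theorem,
\[
\Re(\bar\sigma\HH)=\frac1{2\pi}\int\frac{\cos\theta-k\sin\theta}{1+k^2}\,|\hat m_0(k)|^2\,\d k,
\]
where $\hat m_0$ is the Fourier transform. This is a nonzero continuous quadratic form, positive definite when $\theta=0$, so it is nonzero on a dense open set. Baire's theorem completes the proof.\qed

\section{Concluding remarks and open problems}\label{sec:conclude}

Theorems~\ref{thm:blowup} and~\ref{thm:FORQ} decide the question of global existence for the family \eqref{family} with integrable momentum, and for the FORQ equation in the whole Sobolev range of its local theory. In both cases the only global solution is zero, in contrast with the CH equation.

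Three questions are not settled here.
\begin{enumerate}
\item Does every nonzero complex $m_0\in H^s\setminus L^1$ lead to blow-up for \eqref{family}? Lemmas~\ref{lem:K}, \ref{lem:jost} and~\ref{lem:eigen} use that $m$ is real.
\item Can the lifespan be bounded in terms of $M$ and $|\HH|$ alone? The bound \eqref{lifespan} also depends on the rate at which $\delta(\kappa)$ tends to zero, and we do not claim that it is sharp.
\item Do the data excluded from Theorem~\ref{thm:conj} also blow up under \eqref{conj}?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AncChaSzm} S.C. Anco, X. Chang, J. Szmigielski, The dynamics of conservative peakons in the NLS hierarchy, arXiv:1711.01429.

\bibitem{AncHeQia} S.C. Anco, H. He, Z. Qiao, Local well-posedness and blow-up for a family of $U(1)$-invariant peakon equations, arXiv:2008.04792.

\bibitem{AncMob} S.C. Anco, F. Mobasheramini, Integrable $U(1)$-invariant peakon equations from the NLS hierarchy, Physica D 355 (2017), 1--23.

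\bibitem{CheLiuQuZha} R.M. Chen, Y. Liu, C. Qu, S. Zhang, Oscillation-induced blow-up to the modified Camassa-Holm equation with linear dispersion, Adv. Math. 272 (2015), 225--251.

\bibitem{FisSch} M. Fisher, J. Schiff, The Camassa Holm equation: conserved quantities and the initial value problem, arXiv:solv-int/9901001.

\bibitem{FuGuiLiuQu} Y. Fu, G. Gui, Y. Liu, C. Qu, On the Cauchy problem for the integrable modified Camassa-Holm equation with cubic nonlinearity, J. Differential Equations 255 (2013), 1905--1938.

\bibitem{GaoLiu} Y. Gao, J.-G. Liu, The modified Camassa-Holm equation in Lagrangian coordinates, Discrete Contin. Dyn. Syst. Ser. B 23 (2018), 2545--2592.

\bibitem{Geb} D.-A. Geba, Ill-posedness in the critical Sobolev space for the Fokas-Olver-Rosenau-Qiao equation, arXiv:2607.13259.

\bibitem{GuiLiuOlvQu} G. Gui, Y. Liu, P.J. Olver, C. Qu, Wave-breaking and peakons for a modified Camassa-Holm equation, Comm. Math. Phys. 319 (2013), 731--759.

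\bibitem{HamLyo} B. Hambly, T. Lyons, Uniqueness for the signature of a path of bounded variation and the reduced path group, Ann. of Math. 171 (2010), 109--167.

\bibitem{KilVis} R. Killip, M. Vi\c{s}an, KdV is well-posed in $H^{-1}$, Ann. of Math. 190 (2019), 249--305.

\bibitem{LiuOlvQuZha} Y. Liu, P.J. Olver, C. Qu, S. Zhang, On the blow-up of solutions to the integrable modified Camassa-Holm equation, Anal. Appl. 12 (2014), 355--368.

\bibitem{LuoYeYin} Z. Luo, W. Ye, Z. Yin, A complete characterization of wave breaking for the Camassa-Holm equation, arXiv:2612.09972.

\bibitem{McK} H.P. McKean, Breakdown of the Camassa-Holm equation, Comm. Pure Appl. Math. 57 (2004), 416--418.

\bibitem{YanFanLiu1} Y. Yang, E. Fan, Y. Liu, Existence of global solutions for the modified Camassa-Holm equation with a nonzero background, arXiv:2207.12711.

\bibitem{YanFanLiu2} Y. Yang, E. Fan, Y. Liu, On the global existence for the modified Camassa-Holm equation via the inverse scattering method, arXiv:2306.06535.

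\end{thebibliography}

\end{document}
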